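\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\Tr}{{\bf (T}_{\rho}{\bf )}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt

\title{On the uniqueness threshold of the $SU(3)$ Toda system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, unlike the mean field equation, the $SU(3)$ Toda system on a simply connected planar domain can have several solutions with subcritical masses. This happens even on convex domains arbitrarily close to a disk. For equal masses $\rho<4\pi$ we find the exact threshold: the solution is unique on every smooth, bounded, simply connected domain if and only if $\rho\leq 8\pi(1-1/\sqrt3)$. The proof combines the constrained spectral analysis of mean field equations with a sharp covering inequality for the two components of the system.
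\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $\om\subset\R^2$ is a smooth, bounded and simply connected domain. Given $\rho=(\rho_1,\rho_2)\in(0,4\pi)^2$, we study the number of solutions of the $SU(3)$ Toda system
$$
\left\{\begin{array}{ll}
-\Delta u_1=2V_1-V_2&\mbox{in }\om\\
-\Delta u_2=2V_2-V_1&\mbox{in }\om\\
u_1=u_2=0&\mbox{on }\pa\om
\end{array}\right.
\qquad V_i=\rho_i\frac{e^{u_i}}{\ino e^{u_i}}.\qquad\qquad\Tr
$$
It describes non-abelian Chern--Simons vortices (\cite{Du}, \cite{Ya}) and holomorphic curves in $\mathbb{CP}^2$ (\cite{JW2}). Its solutions are the critical points in $H^1_0(\om)^2$ of
$$
J_{\rho,\om}(u)=\ino Q(u)-\sum_{i=1}^2\rho_i\log\ino e^{u_i},\qquad
Q(u)=\tfrac13\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right).
$$
They are smooth up to the boundary and real analytic in $\om$. The square $(0,4\pi)^2$ is the subcritical range, where $J_{\rho,\om}$ is coercive (\cite{JW}) and a solution always exists. Is it unique?

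\medskip
For the scalar mean field equation
\begin{equation}\label{mf}
-\Delta u=\lm\frac{e^u}{\ino e^u}\quad\mbox{in }\om,\qquad u=0\quad\mbox{on }\pa\om,
\end{equation}
the answer is yes in the whole subcritical range $\lm<8\pi$. This is Suzuki's theorem \cite{suz}, extended in \cite{CCL} and \cite{BL}. The same has been conjectured for $\Tr$; we recall this conjecture from the introduction of \cite{BJJLL}.

The best results we know of stop at $8\pi/3$, that is, $8\pi$ divided by the largest eigenvalue of the Cartan matrix. Bartolucci, Jevnikar, Jin, Lin and Liu \cite{BJJLL} obtain uniqueness for masses $\rho_1,\rho_2$ up to this value. Earlier, Gui, Jevnikar and Moradifam \cite{GJM} used the sphere covering inequality of \cite{GM} to show that $V_1\equiv V_2$ when $V_1=V_2$ on $\pa\om$ and $\rho_1+\rho_2\leq8\pi/3$. Both arguments reduce the system to a scalar Liouville inequality.

\medskip
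We prove that the conjecture is false, and we determine exactly where it fails for equal masses. Set
$$
\rho_*=8\pi\Big(1-\frac1{\sqrt3}\Big)\simeq3.38\,\pi,\qquad
\rho_\flat=16\pi\Big(1-\sqrt{\tfrac23}\Big)\simeq2.94\,\pi.
$$

\begin{theorem}\label{t1}
Problem $\Tr$ has exactly one solution in each of the following cases:\\
$(i)$ $\rho_1=\rho_2\leq\rho_*$;\\
$(ii)$ $\rho_1<\rho_\flat$ and $\rho_2<\rho_\flat$.
\end{theorem}

The constant $\rho_*$ comes from a cubic polynomial. For $s\in(0,4\pi)$ let
$$
\Lambda(s)=s(4\pi-s)(8\pi-s),\qquad g(s)=\frac{\Lambda'(s)}{\Lambda(s)}=\frac1s-\frac1{4\pi-s}-\frac1{8\pi-s}.
$$
Then $g$ is positive on $(0,\rho_*/2)$ and negative on $(\rho_*/2,4\pi)$. For $a=(a_1,a_2)$ put
$$
H(a)=\begin{pmatrix}g(a_1)&0\\0&g(a_2)\end{pmatrix}+\frac1{8\pi-a_1-a_2}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$

\begin{theorem}\label{t2}
Let $\rho\in(0,4\pi)^2$ and assume that $H(\rho/2)$ has a negative eigenvalue. Then $\Tr$ has at least three solutions on some smooth, bounded, simply connected domain. The assumption holds:\\
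$(i)$ whenever $\rho_*<\rho_1=\rho_2<4\pi$;\\
$(ii)$ for each fixed $\rho_2\in(0,4\pi)$, whenever $\rho_1<4\pi$ is close enough to $4\pi$.
\end{theorem}

Thus Theorem \ref{t1}$(i)$ is optimal. Moreover, an arbitrarily small second mass is enough to destroy Suzuki's theorem near the critical value.

\medskip
Our next result uses the work of Bartolucci and Jevnikar \cite{BJ} on the Gel'fand problem. They follow the solutions $u_\lm$ of \eqref{mf} as the mass $\lm$ varies, and they work with the spectrum of the constrained linearization instead of the Dirichlet spectrum. Given a positive weight $V$, write
$$
\phi_0=\phi-\frac{\ino V\phi}{\ino V}.
$$
With the weight $V_\lm=\lm e^{u_\lm}/\ino e^{u_\lm}$, define
$$
\nu(\lm)=\inf_{\phi\in H^1_0(\om)\setminus\{0\}}\frac{\ino|\nabla\phi|^2}{\ino V_\lm\phi_0^2}.
$$
In the notation of \cite{BJ} this is $1+\sigma_1/\lm$. The pair $(u_\lm,u_\lm)$ solves $\Tr$ with $\rho=(\lm,\lm)$, and we will see that it is unstable as soon as $\nu(\lm)<3$.

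\begin{theorem}\label{t3}
There is $\rho_c(\om)\in[\rho_*,4\pi]$ such that, for $\lm\in(0,4\pi)$, one has $\nu(\lm)<3$ if and only if $\lm>\rho_c(\om)$. If $\rho_c(\om)<\rho_1=\rho_2<4\pi$, then $\Tr$ has at least three solutions. Finally, $\rho_c(\om_\varepsilon)<4\pi$ for the convex domains $\om_\varepsilon=\{z+\varepsilon z^3:|z|<1\}$ with $\varepsilon>0$ small.
\end{theorem}

\begin{remark}
Off the diagonal there is a gap between Theorems \ref{t1} and \ref{t2}, and we do not claim that $\rho_\flat$ is optimal. We also leave open whether uniqueness holds in the whole square $(0,4\pi)^2$ when $\om$ is a disk.
\end{remark}

The main difficulty is Theorem \ref{t1}$(i)$. To reach $\rho_*$ one cannot discard the term $-V_2$ in the first equation, because it improves the isoperimetric inequality for the metric $V_1|dx|^2$. This improvement can be computed on the superlevel sets of $V_1/V_2$. Along these sets we then follow two quantities which vanish identically in the radial case. As in \cite{BJ}, where a linear O.D.E. fixes the sign of the quantity governing the bending of the branch, their signs are decided by linear differential relations, see \eqref{system}. The outcome is Lemma \ref{key}, a counterpart for the Toda system of the sphere covering inequality, in which the cubic $\Lambda$ replaces a quadratic polynomial.

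\medskip
Section \ref{s2} contains the isoperimetric and spectral estimates. In section \ref{s3} we study $\nu(\lm)$ along the branch. The three theorems are proved in section \ref{s4}, assuming Lemma \ref{key}, whose proof is given in section \ref{s5}. The computations on the disk are in the Appendix.

\section{Isoperimetric and spectral estimates}\label{s2}

We will use three known results.

\medskip
{\bf Theorem A.} (\cite{suz}, \cite{CCL}, \cite{BL}) {\it For $\lm\in(0,8\pi)$ problem \eqref{mf} has a unique solution $u_\lm$, and $\nu(\lm)>1$. In particular $u_\lm$ is nondegenerate and depends smoothly on $\lm$. If $\lm<4\pi$, the first Dirichlet eigenvalue of $-\Delta-V_\lm$ is positive.}

\medskip
{\bf Theorem B.} (\cite{JW}) {\it On a closed surface $\Sigma$ there is a constant $C$ such that
$4\pi\sum_i\log\int_\Sigma e^{u_i-\bar u_i}\leq\int_\Sigma Q(u)+C$ for all $u\in H^1(\Sigma)^2$, where $\bar u_i$ is the average of $u_i$.}

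\medskip
Embed a bounded planar open set in a flat torus and extend functions by zero. Each logarithm in Theorem B is bounded below by the Jensen inequality, and $|\bar u_i|\leq C\|\nabla u_i\|_2$. Hence, for $\rho\in(0,4\pi)^2$, the functional $J_\rho$ is coercive and has a minimizer on every bounded open set.

\medskip
{\bf Theorem C.} (\cite{Car}, see also \cite{Ban}) {\it If $h$ is harmonic in a smooth Jordan domain $G$ and continuous on $\overline G$, then $\left(\int_{\pa G}e^{h/2}\right)^2\geq4\pi\int_Ge^h$.}

\medskip
In the rest of this section $V\in C^\infty(\overline\om)$ is positive and satisfies
\begin{equation}\label{sub}
-\Delta\log V\leq2V,\qquad \ino V\leq4\pi.
\end{equation}
Both densities $V_1,V_2$ of a solution of $\Tr$ are of this type. A \emph{regular set} is a smooth open set $\omega$, not necessarily connected, with $\overline\omega\subset\om$. We write
$$
m(E)=\int_EV,\qquad \ell(\omega)=\int_{\pa\omega}\sqrt V.
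$$
The next lemma is a form of the Bol inequality which keeps track of the curvature. Inequalities of this kind are known for simply connected sets (\cite{Top}). We need to allow holes, and we adapt the classical argument of \cite{Ban}, \cite{suz}, \cite{CCL}.

\begin{lemma}\label{bol}
Let $\omega$ be a regular set and $x=m(\omega)$. Let $Y$ be continuous on $[0,x]$ with $0\leq Y(s)\leq2s$, and assume that
$$
\int_E-\Delta\log V\leq2m(E)-Y(m(E))\quad\mbox{for every open $E\subset\om$ with $m(E)\leq x$}.
$$
Then
$$
\ell(\omega)^2\geq x(4\pi-x)+\int_0^xY(s)\,ds.
$$
In particular $\ell(\omega)^2\geq x(4\pi-x)$ for every regular set.
\end{lemma}

\begin{proof}
Let $\widehat\omega$ be the union of the Jordan domains enclosed by the components of $\pa\omega$. Since $\om$ is simply connected, $\widehat\omega$ is a regular set. So is $\omega'=\widehat\omega\setminus\overline\omega$, which may be empty. The boundary of $\omega$ is the disjoint union of $\pa\widehat\omega$ and $\pa\omega'$. Put $x'=m(\omega')$ and $\widehat x=x+x'$. Define $K(s)=2s-Y(s)$ for $s\leq x$ and $K(s)=2s$ for $s>x$, so that $K\geq0$.

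Let $h$ be harmonic in $\widehat\omega$ with $h=\log V$ on $\pa\widehat\omega$. Set $w=\log V-h$ and $\mu(\tau)=m(\{w>\tau\})$. For a regular value $\tau>0$ let $G=\{w>\tau\}$. The components of $\widehat\omega$ are simply connected, so Theorem C applies after filling the holes of $G$. Together with the Cauchy--Schwarz inequality and the coarea formula, it gives for a.e. $\tau>0$
$$
4\pi e^\tau\int_Ge^h\leq\ell(G)^2\leq\int_{\pa G}|\nabla w|\int_{\pa G}\frac V{|\nabla w|}\leq K(\mu(\tau))\,(-\mu'(\tau)).
$$
We integrate in $\tau$. Since $\mu$ is monotone and $K\geq0$,
$$
4\pi\int_{\widehat\omega}(V-e^h)\leq4\pi\int_{\widehat\omega}e^h(e^w-1)_+\leq\int_0^{\widehat x}K(s)\,ds.
$$
Theorem C also gives $4\pi\int_{\widehat\omega}e^h\leq\ell(\widehat\omega)^2$. Therefore
$$
\ell(\widehat\omega)^2\geq\widehat x(4\pi-\widehat x)+\int_0^xY.
$$
This is the claim if $\omega'$ is empty. In general we use induction on the number of boundary curves. The set $\omega'$ has fewer of them than $\omega$, so the case $Y=0$ gives $\ell(\omega')^2\geq x'(4\pi-x')$. Hence
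$$
\ell(\omega)^2\geq\ell(\widehat\omega)^2+\ell(\omega')^2\geq x(4\pi-x)+2x'(4\pi-\widehat x)+\int_0^xY,
$$
and $\widehat x\leq4\pi$ by \eqref{sub}.
\end{proof}

\begin{proposition}\label{spec}
Assume \eqref{sub} and $M:=\ino V<\rho_\flat$. If $\phi\in C^\infty(\overline\om)$ vanishes on $\pa\om$ and $\phi\not\equiv0$, then $\ino|\nabla\phi|^2>3\ino V\phi_0^2$.
\end{proposition}

\begin{proof}
Choose $k$ so that both $m(\{\phi>k\})$ and $m(\{\phi<k\})$ are at most $M/2$. Let $f$ be $(\phi-k)_+$ or $(k-\phi)_+$, and let $\mu(\tau)=m(\{f>\tau\})$. For a.e. $\tau\in(0,\max f)$, the curve $\{f=\tau\}$ bounds a regular set of mass $\mu$ or $M-\mu$. Since $\mu\leq M-\mu\leq4\pi-\mu$, Lemma \ref{bol} gives $\ell^2\geq\mu(4\pi-\mu)$ in both cases.

Let $f^*$ be the decreasing rearrangement of $f$ with respect to the measure $m/4\pi$, and let $R=M/8\pi$. Then $f^*(R)=0$, and the usual coarea argument yields
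$$
\ino|\nabla f|^2\geq4\pi\int_0^Rr(1-r)\left((f^*)'\right)^2dr,\qquad \ino Vf^2=4\pi\int_0^R(f^*)^2dr.
$$
The polynomial $q(r)=1-3r+\frac34r^2$ has its first zero at $\rho_\flat/8\pi>R$, and
$$
-\left(r(1-r)q'\right)'=3q+\tfrac94r^2.
$$
We use $((f^*)')^2\geq q'\,((f^*)^2/q)'$ and integrate by parts. The boundary terms vanish, so $\ino|\nabla f|^2>3\ino Vf^2$ unless $f\equiv0$. Adding the two choices of $f$,
$$
\ino|\nabla\phi|^2>3\ino V(\phi-k)^2\geq3\ino V\phi_0^2.\qedhere
$$
\end{proof}

\begin{proposition}\label{nondeg}
If $\rho_1,\rho_2<\rho_\flat$, then every solution of $\Tr$ is nondegenerate.
\end{proposition}

\begin{proof}
An element $\phi=(\phi_1,\phi_2)$ of the kernel of the linearized system is smooth and satisfies
$$
2\ino Q(\phi)=\sum_i\ino V_i\,\phi_{i,0}^2,
$$
where $\phi_{i,0}$ is defined with the weight $V_i$. Since $2Q(\phi)\geq\frac13(|\nabla\phi_1|^2+|\nabla\phi_2|^2)$, Proposition \ref{spec} forces $\phi=0$.
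\end{proof}

\section{Monotonicity of the constrained eigenvalue}\label{s3}

\begin{proposition}\label{mono}
The function $\nu$ is continuous on $(0,8\pi)$ and strictly decreasing on $(0,4\pi]$. If $\lm<4\pi$ and $\nu(\lm)<3$, then $\Tr$ with $\rho=(\lm,\lm)$ has at least three solutions.
\end{proposition}

\begin{proof}
Following \cite{BJ}, let $z=du_\lm/d\lm$ and $\gamma=1-\ino V_\lm z$. Then
$$
\frac{d}{d\lm}\log V_\lm=z+\frac\gamma\lm,\qquad -\Delta z-V_\lm z=\frac\gamma\lm V_\lm.
$$
For $\lm<4\pi$ we have $\gamma>0$ and $z\geq0$, as in \cite[Proposition 5.1]{BJ}. Indeed, $-\Delta-V_\lm$ satisfies the maximum principle by Theorem A. If $\gamma\leq0$, then $z\leq0$ and so $\gamma\geq1$, which is absurd. Thus $\gamma>0$, and then $z\geq0$.

Hence $V_\lm$ is strictly increasing in $\lm\in(0,4\pi]$ at each point of $\overline\om$. Monotonicity and continuity of $\nu$ now follow from
$$
\ino V_\lm\phi_0^2=\min_{k\in\R}\ino V_\lm(\phi-k)^2.
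$$

The second variation of $J_{\rho,\om}$ at $(u_\lm,u_\lm)$ in the direction $(\phi,-\phi)$ is
$$
\frac23\ino|\nabla\phi|^2-2\ino V_\lm\phi_0^2.
$$
So if $\nu(\lm)<3$, the pair $(u_\lm,u_\lm)$ is not a minimizer. By Theorem A it is the only solution with equal components. A minimizer $(u_1,u_2)$ therefore has $u_1\neq u_2$, and $(u_2,u_1)$ is a third solution.
\end{proof}

\begin{proposition}\label{convex}
On $\om_\varepsilon$ one has $\nu(4\pi)<3$ for all small $\varepsilon>0$.
\end{proposition}

\begin{proof}
Let $B_1$ be the unit disk, $\Phi_\varepsilon(z)=z+\varepsilon z^3$, and $U_\varepsilon=|\Phi_\varepsilon'|^2\,V_{4\pi}\circ\Phi_\varepsilon$. By Theorem A and the implicit function theorem, $U_\varepsilon$ depends smoothly on $\varepsilon$ near $0$. By uniqueness it is even. Moreover $U_0=8(1+r^2)^{-2}$. The function
$$
\phi=f(r)\cos\theta,\qquad f(r)=\frac{r(1-r^2)}{(1+r^2)^2},
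$$
is a spherical harmonic of degree two in stereographic coordinates. It vanishes on $\pa B_1$ and solves $-\Delta\phi=3U_0\phi$. Being odd, it has zero mean with respect to each $U_\varepsilon$. By conformal invariance of the Dirichlet integral,
$$
\nu(4\pi)\leq3\,\frac{\int_{B_1}U_0\phi^2}{\int_{B_1}U_\varepsilon\phi^2}.
$$

Let $w=\pa_\varepsilon\log U_\varepsilon|_{\varepsilon=0}$. Then
$$
-\Delta w=U_0w,\qquad\int_{B_1}U_0w=0,\qquad w=6\cos2\theta+\mbox{const}\ \mbox{ on }\pa B_1.
$$
The radial part of $w$ is a multiple of $(1-r^2)/(1+r^2)$, so it vanishes by the integral condition. The coefficient $w_2(r)$ of $\cos2\theta$ satisfies
$$
-w_2''-\frac{w_2'}r+\Big(\frac4{r^2}-U_0\Big)w_2=0,\qquad w_2(0)=0,\quad w_2(1)=6.
$$
Since $r^2U_0\leq2$, the maximum principle gives $w_2\geq0$. Therefore
$$
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\int_{B_1}U_\varepsilon\phi^2=\frac\pi2\int_0^1U_0w_2f^2\,r\,dr>0.\qedhere
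$$
\end{proof}

\section{The proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s4}

For a solution of $\Tr$ put $\psi=\log(V_1/V_2)$. Then
\begin{equation}\label{psi}
-\Delta\psi=3(V_1-V_2)\quad\mbox{in }\om,\qquad\psi=c\quad\mbox{on }\pa\om,
\end{equation}
for some constant $c$ of unknown sign. The sharp threshold rests on the following inequality, which we prove in the next section.

\begin{lemma}\label{key}
Let $\rho\in(0,4\pi)^2$ and assume that $\{\psi>c\}$ is not empty. Then
$$
\Lambda\Big(\int_{\{\psi>c\}}V_1\Big)\leq e^c\,\Lambda\Big(\int_{\{\psi>c\}}V_2\Big).
$$
\end{lemma}

\begin{proof}[The proof of Theorem \ref{t1}$(i)$]
Let $\rho_1=\rho_2=\lm\leq\rho_*$. It suffices to show that $\psi$ is constant. In that case $u_1-u_2=\psi-c=0$, and Theorem A gives $u_1=u_2=u_\lm$.

Suppose that $\psi$ is not constant. By analyticity $\{\psi=c\}$ has measure zero. Both $\{\psi>c\}$ and $\{\psi<c\}$ are nonempty. Indeed, if $\psi\geq c$, then Lemma \ref{key} reads $\Lambda(\lm)\leq e^c\Lambda(\lm)$. So $c\geq0$ and $V_1>V_2$ a.e., which contradicts $\rho_1=\rho_2$. The case $\psi\leq c$ is symmetric.

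Let $x$ and $y$ be the integrals of $V_1$ and $V_2$ over $\{\psi>c\}$. If $c\geq0$, then $V_1>V_2$ on $\{\psi>c\}$. If $c<0$, then $V_1<V_2$ on $\{\psi<c\}$, so $\lm-x<\lm-y$. In both cases
$$
0<y<x<\lm.
$$
We apply Lemma \ref{key} twice, the second time with the components exchanged:
$$
\Lambda(x)\leq e^c\Lambda(y),\qquad\Lambda(\lm-y)\leq e^{-c}\Lambda(\lm-x).
$$
Multiplying these inequalities eliminates $c$ and gives
\begin{equation}\label{G}
G(x)\leq G(y),\qquad\mbox{where }G(s)=\frac{\Lambda(s)}{\Lambda(\lm-s)}.
\end{equation}

On the other hand $G$ is strictly increasing on $(0,\lm)$. To see this, put $a=\lm/2$, $b_1=4\pi-a$ and $b_2=8\pi-a$, so that $b_1,b_2>a$. For $0<|\xi|<a$,
\begin{align*}
(\log G)'(a+\xi)&=g(a+\xi)+g(a-\xi)\\
&=\frac{2/a}{1-\xi^2/a^2}-\sum_{j=1}^2\frac{2/b_j}{1-\xi^2/b_j^2}>\frac{2g(a)}{1-\xi^2/a^2}\geq0,
\end{align*}
because $a\leq\rho_*/2$. This contradicts \eqref{G}.
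\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}$(ii)$]
We use the continuation scheme of \cite{suz} and \cite{BJJLL}, starting with an a priori bound. Let $\mu(\tau)=\int_{\{u_i>\tau\}}V_i$. For a.e. $\tau\in(0,\max u_i)$, Lemma \ref{bol} gives
$$
\mu(4\pi-\mu)\leq(-\mu')\int_{\{u_i=\tau\}}|\nabla u_i|\leq-2\mu\mu'.
$$
Hence $-\mu'\geq(4\pi-\rho_i)/2$ and $\max u_i\leq2\rho_i/(4\pi-\rho_i)$. Since $\|\Delta u_i\|_{L^1}\leq12\pi$, the functions $u_i$ are bounded in $L^1$. By the Jensen inequality $\ino e^{u_i}$ is then bounded away from zero. So the $V_i$ are uniformly bounded.

By elliptic estimates, the solutions with masses $t\rho$, $t\in[0,1]$, form a compact set in $C^{2,\alpha}(\overline\om)^2$. They are nondegenerate, by Proposition \ref{nondeg} for $t>0$ and trivially for $t=0$. The implicit function theorem shows that their number does not depend on $t$. For $t=0$ this number is one.
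\end{proof}

\begin{proof}[The proof of Theorem \ref{t2}]
We first break the symmetry on two disjoint disks, and then join the disks by a thin channel, in the spirit of \cite{Dan}.

\medskip
{\bf Step 1: one disk.} For $a\in(0,2\pi)^2$ let
$$
M(a)=\min J_{a,B_1},\qquad F(a)=M(a)+\sum_ia_i\log a_i.
$$
By Proposition \ref{disk} in the Appendix, any minimizer satisfies
$$
\int_{B_1}e^{u_i}=Z_i(a):=\frac{4\pi^2a_i(8\pi-a_1-a_2)}{\Lambda(a_i)}.
$$
Using this minimizer as a competitor for the masses $b$, we find
$$
M(b)\leq M(a)-\sum_i(b_i-a_i)\log Z_i(a).
$$
Exchanging $a$ and $b$ shows that $M$ is differentiable with $\pa_iM=-\log Z_i$. Thus
$$
\pa_iF(a)=\log\Lambda(a_i)-\log(8\pi-a_1-a_2)+\mbox{const},\qquad D^2F=H.
$$
Since $H(\rho/2)$ has a negative eigenvalue, there are $a,b\in(0,2\pi)^2$ with
\begin{equation}\label{split}
a+b=\rho,\qquad F(a)+F(b)<2F(\rho/2).
\end{equation}

{\bf Step 2: two disks.} Let $O$ be the union of the unit disks centered at $(\pm2,0)$. For an open set $A=-A$, let $j(A)$ be the minimum of $J_{\rho,A}$, and let $j_e(A)$ be its minimum among even pairs. Directly from the definitions,
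$$
j_e(O)=2F(\rho/2)-\sum_i\rho_i\log\rho_i.
$$
Now put a minimizer for the masses $a$ on one disk and a minimizer for $b$ on the other. By concavity of the logarithm,
$$
\rho_i\log\left(Z_i(a)+Z_i(b)\right)\geq a_i\log\frac{\rho_iZ_i(a)}{a_i}+b_i\log\frac{\rho_iZ_i(b)}{b_i}.
$$
Hence $j(O)\leq F(a)+F(b)-\sum_i\rho_i\log\rho_i$, and \eqref{split} gives $j(O)<j_e(O)$.

\medskip
{\bf Step 3: the channel.} Let $C=\overline O\cup([-1,1]\times\{0\})$. Choose smooth simply connected domains $O_n=-O_n$ which contain $C$ and lie in its $1/n$-neighborhood. Extension by zero shows that $j(O_n)\leq j(O)$.

Let $u^n$ attain $j_e(O_n)$, and extend it by zero to $B_4$. Then
$$
J_{\rho,B_4}(u^n)\leq J_{\rho,O_n}(u^n)\leq j_e(O),
$$
so $u^n$ is bounded in $H^1_0(B_4)^2$ by coercivity. Any weak limit $u$ is even and vanishes a.e. outside $O$. Therefore $u\in H^1_0(O)^2$. Along the corresponding subsequence $e^{u^n_i}\to e^{u_i}$ in $L^1(B_4)$ by the Moser--Trudinger inequality, and $|O_n\setminus O|\to0$. By lower semicontinuity,
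$$
\liminf_nj_e(O_n)\geq j_e(O)>j(O)\geq\sup_nj(O_n).
$$
For large $n$ a global minimizer $v$ on $O_n$ is therefore not even. The pair $u^n$ is a solution by symmetric criticality. So $u^n$, $v(x)$ and $v(-x)$ are three distinct solutions.

\medskip
{\bf Step 4: cases $(i)$ and $(ii)$.} If $a_1=a_2$, then $(1,-1)$ is an eigenvector of $H(a)$ with eigenvalue $g(a_1)$. This is negative for $a_1>\rho_*/2$, which gives $(i)$. Next, $g(2\pi)=-1/(6\pi)$, so for $a_2\in(0,2\pi)$
$$
(6\pi-a_2)\det H(2\pi,a_2)=\frac{a_2g(a_2)-1}{6\pi}<0.
$$
By continuity we obtain $(ii)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t3}]
By Proposition \ref{mono}, the set $\{\lm\in(0,4\pi):\nu(\lm)<3\}$ is an interval $(\rho_c,4\pi)$, possibly empty, on which there are at least three solutions. Theorem \ref{t1}$(i)$ then forces $\rho_c\geq\rho_*$. The last assertion follows from Proposition \ref{convex} and the continuity of $\nu$ at $4\pi$.
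\end{proof}

\section{The proof of Lemma \ref{key}}\label{s5}

We use the polynomials
$$
S=8\pi-x-y,\qquad\Pi=4\pi(x+y)-x^2+xy-y^2.
$$
Since $\Lambda(s)=32\pi^2s-12\pi s^2+s^3$, direct expansion gives
\begin{align}
\Lambda'(y)-\Lambda'(x)&=3(x-y)S,\label{i1}\\
\Lambda(x)+\Lambda(y)&=S\,\Pi,\label{i2}\\
\Lambda'(x)+\Pi&=S\,(4\pi-2x+y).\label{i3}
\end{align}

Let $T=\max\psi>c$. For $t\in[c,T]$ set
$$
\omega_t=\{\psi>t\},\qquad x(t)=\int_{\omega_t}V_1,\qquad y(t)=\int_{\omega_t}V_2.
$$
The function $\psi$ is analytic and not constant, so its critical set has measure zero. By the coarea formula $x$ and $y$ are absolutely continuous on $[c,T]$. They are strictly decreasing, they vanish at $T$, and for a.e. $t$
$$
p(t):=-x'(t)=\int_{\pa\omega_t}\frac{V_1}{|\nabla\psi|},\qquad -y'(t)=e^{-t}p(t).
$$
Note also that $S=S(x(t),y(t))\geq8\pi-\rho_1-\rho_2>0$.

If $t\in(c,T)$ is a regular value, then $\omega_t$ is a regular set, and \eqref{psi} gives
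\begin{equation}\label{flux}
\int_{\pa\omega_t}|\nabla\psi|=3(x-y).
\end{equation}
In particular $y\leq x$ on $[c,T]$.

\medskip
We first derive the improved isoperimetric inequality. Define $Y$ on $[0,x(c)]$ by $Y(x(\tau))=y(\tau)$. It is continuous and $0\leq Y(s)\leq s$. The function $V_2-e^{-\tau}V_1$ is negative exactly on $\omega_\tau$. So for every open $E\subset\om$,
$$
\int_E(V_2-e^{-\tau}V_1)\geq y(\tau)-e^{-\tau}x(\tau).
$$
If $s=\int_EV_1\leq x(c)$, we choose $\tau$ with $x(\tau)=s$ and obtain $\int_EV_2\geq Y(s)$. Since $-\Delta\log V_1=2V_1-V_2$, Lemma \ref{bol} applies with $V=V_1$ and this $Y$. Combining it with the Cauchy--Schwarz inequality and \eqref{flux}, we get for a.e. $t$
\begin{equation}\label{iso}
I(t):=x(4\pi-x)+\int_0^{x}Y(s)\,ds\leq\Big(\int_{\pa\omega_t}\sqrt{V_1}\Big)^2\leq3(x-y)\,p.
\end{equation}

Now consider the absolutely continuous functions
$$
D(t)=I(t)-\frac{\Lambda(x)}S,\qquad N(t)=\Lambda(y)-e^{-t}\Lambda(x).
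$$
Both vanish at $t=T$. Since $-I'=(4\pi-2x+y)p$, identities \eqref{i3} and \eqref{i2} give
$$
-D'=p\left(4\pi-2x+y-\frac{\Lambda'(x)}S-\frac{(1+e^{-t})\Lambda(x)}{S^2}\right)
=p\,\frac{S\,\Pi-(1+e^{-t})\Lambda(x)}{S^2}=\frac p{S^2}\,N.
$$
By \eqref{i1} and \eqref{iso},
$$
-N'=e^{-t}\big(3(x-y)S\,p-\Lambda(x)\big)\geq e^{-t}\big(S\,I-\Lambda(x)\big).
$$
Thus $(D,N)$ satisfies the linear system
\begin{equation}\label{system}
-D'=\frac p{S^2}\,N,\qquad -N'\geq e^{-t}S\,D,\qquad D(T)=N(T)=0,
\end{equation}
whose coefficients are nonnegative and integrable on $[c,T]$. Let $\eta=\max\{-D,0\}+\max\{-N,0\}$. Integrating \eqref{system} from $t$ to $T$ yields
$$
\eta(t)\leq\int_t^T\Big(\frac p{S^2}+e^{-\tau}S\Big)\eta(\tau)\,d\tau.
$$
By the Gronwall lemma $\eta\equiv0$. In particular $N(c)\geq0$, which is the claim. \qed

\section{Appendix}

We compute the boundary values of the densities on the disk. The two first integrals below are radial forms of the conserved quantities of the Toda system, which is well known to be integrable (see \cite{JW2}, \cite{LWY}).

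\begin{proposition}\label{disk}
Let $\om=B_1$ and $\rho_1,\rho_2<\rho_\flat$. Every solution of $\Tr$ is radial and satisfies
$$
\frac{\rho_i}{\int_{B_1}e^{u_i}}=V_i\big|_{\pa B_1}=\frac{\Lambda(\rho_i)}{4\pi^2(8\pi-\rho_1-\rho_2)},\qquad i=1,2.
$$
\end{proposition}

\begin{proof}
By rotation invariance, $(\pa_\theta u_1,\pa_\theta u_2)$ lies in the kernel of the linearized system. It vanishes by Proposition \ref{nondeg}. Put
$$
x(r)=\int_{B_r}V_1,\qquad y(r)=\int_{B_r}V_2,\qquad P_i(r)=4\pi^2r^2V_i(r),
$$
and let a dot denote $2\pi r\,d/dr$. The system becomes
$$
\dot x=P_1,\quad\dot y=P_2,\quad\dot P_1=(4\pi-2x+y)P_1,\quad\dot P_2=(4\pi-2y+x)P_2,
$$
and all four functions vanish at $r=0$. Hence $P_1+P_2=\Pi$. By \eqref{i3},
$$
\big(SP_1-\Lambda(x)\big)^{\displaystyle\cdot}=P_1\big(S(4\pi-2x+y)-\Pi-\Lambda'(x)\big)=0.
$$
So $SP_1=\Lambda(x)$, and in the same way $SP_2=\Lambda(y)$. Taking $r=1$ concludes the proof.
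\end{proof}

The last two identities give $V_1/V_2=\Lambda(x)/\Lambda(y)$ along any radial solution. So equality holds in Lemma \ref{key} for radial solutions with $\psi$ decreasing.

\end{document}
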